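# Counting Single Collapse Events with a Levitated Hyperpolarized Nanoparticle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Levitated crystals with hyperpolarized nuclear spins have been proposed as multi-spin Stern–Gerlach interferometers for testing continuous spontaneous localization (CSL). We show that they can register collapse events one at a time. We construct sequences that convert each momentum kick into a rigid rotation of the magnetization, and solve them exactly for any spin number, polarization and motional state, including relaxation and dephasing. The rotation angle separates collapses from thermal photons and gas collisions, while spin flips are rendered nearly or exactly invisible. We also prove that the signal of the original protocol, at its published timings, is at least 16 times weaker than was extrapolated. With ideal control, the original noise sources and a pressure of $10^{-15}$ Pa, $10^6$ runs would exclude collapse rates down to $8\times10^{-21}\,\mathrm{s^{-1}}$ in a static trap and $2.5\times10^{-23}\,\mathrm{s^{-1}}$ with a switched gradient, at $r_C=100$ nm. The latter is six orders of magnitude below the current limit, and within a factor of five of the best possible for that particle and interrogation time.

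## 1 Introduction

The CSL model [1] suppresses spatial superpositions through a noise with rate $\lambda$ and correlation length $r_C$. At $r_C=100$ nm, the strongest experimental bound is $\lambda<3.7\times10^{-17}\,\mathrm{s^{-1}}$ at 95% confidence, from the X-ray search of XENONnT [2]. A recent proposal with two levitated spheres projects $2\times10^{-17}\,\mathrm{s^{-1}}$ after 140 days [3].

Steiner, Pedernales and Plenio [4] proposed a test with levitated naphthalene, whose protons can be polarized to 80% with a lifetime of 920 h [5]. A field gradient splits the particle into $N+1$ paths, and collapses reduce the mean magnetization after recombination. They aimed at $\lambda\approx10^{-16}\,\mathrm{s^{-1}}$, which Ref. [2] has since excluded.

Three obstacles stand in the way of going further. The predicted signal is extrapolated from simulations with $N\le300$ to $N\sim10^8$. The paths acquire different phases, which must be tuned to a revival that depends on the particle volume. Finally, a mean value does not reveal whether coherence was lost to a collapse, a photon, a gas molecule or a spin flip. Spin flips are especially restrictive, because their rate grows with the particle and better isolation does not remove them.

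Here we address all three. Our central result, Eq. (7), is an exact expression for the outcome of a single run. It shows that one function of time controls both the path-dependent phase and the damage done by a spin flip. We design sequences for which this function is small or zero, and bound the resulting signal and background.

The closest earlier idea is that of Schrinski et al. [6], who proposed testing CSL through the count distribution of a condensate, with an echo that undoes interaction-induced twisting. They treat the collapse as diffusive broadening. Stern–Gerlach interferometry with large spins is studied in Ref. [7], and the insensitivity of closed paths to thermal motion in Ref. [8]. Our sequences draw on the pulsed-gradient spin echo [9] and on stroboscopic back-action evasion [10], which has also been proposed for levitated diamond [11]. Levitated sensors already resolve single gas collisions of tens to hundreds of keV/$c$ [12], whereas a collapse transfers about $\hbar/r_C=2$ eV/$c$.

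Section 2 specifies the model. Section 3 presents the interferometer and its reach, and Section 4 treats the noise. Derivations are given in the appendices.

## 2 Levitated naphthalene and its environment

We adopt the model of Ref. [4]. A sphere of radius $r$ and mass $m$ contains $N$ protons with gyromagnetic ratio $\gamma$. A gradient $B'$ confines it along $x$ with frequency $\Omega=(0.080\,\mathrm{m\,T^{-1}s^{-1}})B'$. Control pulses are ideal and instantaneous. Each spin flips at rate $1/T_1$, and dephases independently with time constant $T_2$. In numerical examples we take $T_1=920$ h, $T_2=1$ s and polarization $p=0.8$.

CSL adds the term $-\xi[1-e^{-(x-x')^2/4r_C^2}]\rho(x,x')$ to the master equation, where

$$\xi=\lambda\frac{m^2}{m_0^2}\,\frac{6}{y^4}\Big[1-\frac2{y^2}+\Big(1+\frac2{y^2}\Big)e^{-y^2}\Big],\qquad y=\frac r{r_C},$$

and $m_0$ is the nucleon mass. A Fourier transform gives the familiar equivalent form [13]

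$$\mathcal L\rho=\xi\int dk\,\frac{r_C}{\sqrt\pi}e^{-k^2r_C^2}\big(e^{ik\hat x}\rho\,e^{-ik\hat x}-\rho\big). \tag{1}$$

All measurement statistics are therefore those of Gaussian momentum kicks $\hbar k$ arriving at Poisson rate $\xi$. We call each kick a collapse event. Thermal photons and gas molecules are kicks with other distributions.

Equation (1) limits every experiment on this particle, including those with ancillas and feedback. During a total time $t$ there is no event with probability $e^{-\xi t}$. Hence any set of outcomes $E$ obeys

$$\Pr{}_\xi(E)\ge e^{-\xi t}\Pr{}_0(E). \tag{2}$$

Suppose a test at 95% confidence excludes $\xi$ with probability at least 0.8 when there is no collapse. Then $0.05\ge0.8\,e^{-\xi t}$, that is, $\xi\ge(\ln16)/t$. We call this the counting limit.

## 3 Naphthalene in a modulated field gradient

Throughout, $\hat Z=\sum_n\hat\sigma_z^{(n)}$, $\chi=\hbar\gamma B'/(2m\Omega^2)$ and $k_s=\gamma B'/\Omega\approx3.34\times10^9\,\mathrm{m^{-1}}$.

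### 3.1 Limits of the mean magnetization

The modified protocol of Ref. [4] has two outer segments of free evolution in the gradient. Between them lies an inner loop of duration $T_{\rm in}$, enclosed by a $\pi/2$ and a $3\pi/2$ pulse. Its mean magnetization was extrapolated to decay as $e^{-\xi T}$ once $N\chi/r_C\gg100$, where $T$ is the total duration.

In Appendix A we prove that, for full polarization and every $N$,

$$1-\frac{\langle\hat M\rangle(T)}{\langle\hat M\rangle(0)}\le\xi T\Big(\frac{2T_{\rm in}}{T}+\frac{4\chi^2}{r_C^2}\Big). \tag{3}$$

The published timings have $T_{\rm in}/T\le0.007$ for parameter set (a) of Ref. [4], and $T_{\rm in}/T\le0.0231$ for set (c). The loss of magnetization is then at most $7\times10^{-4}$ and $0.024$, against the quoted $0.044$ and $0.39$.

The simulations could not reveal this. For $N\le300$, the condition $N\chi/r_C>100$ forces $\chi>r_C/3$, whereas the actual particles have $\chi\ll r_C$. Equation (3) does not restrict timings with $T_{\rm in}\approx T$.

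The proof also suggests a remedy. A kick in an outer segment rotates all spins by an angle of order $\chi/r_C$. This barely shortens the mean magnetization, but it can far exceed the projection noise $1/\sqrt N$.

### 3.2 Time evolution

We modulate the coupling with a function $f(t)\in\{+1,0,-1\}$. Its sign is changed by a $\pi$ pulse or by reversing the gradient, and $f=0$ means that the gradient is off. In the frame that follows the pulses,

$$\hat H=\frac{\hat p^2}{2m}+\frac{m\omega_f^2}{2}\hat x^2-F(t)\hat x+\frac{\hbar\gamma B'}{2}f(t)\sum_n(\hat x+d_n)\hat\sigma_z^{(n)}. \tag{4}$$

Here $\omega_f=\Omega$ for $f=\pm1$, and $\omega_f=\omega$ is the frequency of an auxiliary trap for $f=0$. When that trap is present, $\Omega$ includes its stiffness. The $d_n$ are the offsets of the spins within the crystal. The force $F=F_0+F_1f+F_2f^2$ accounts for gravity and for diamagnetic forces from the bias field.

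Define the dimensionless path $u$, its amplitude $A=\max|u|$, and the function $h$ by

$$\ddot u+\omega_f^2u=\Omega^2f,\quad u(0)=\dot u(0)=0,\qquad h(t)=\Omega\int_0^tfu\,dt'. \tag{5}$$

We call a sequence *balanced* if

$$f(T-t)=-f(t),\qquad u(T/2)=0,\qquad h(T/2)=0. \tag{6}$$

These conditions involve neither $N$ nor $m$. They close all paths and refocus the offsets $d_n$. They also cancel the one-axis twisting [14] that forces the tuning to a revival in Ref. [4].

Each run starts with independent spins of polarization $p$ along the $x$ axis of the Bloch sphere. The motional state is arbitrary and uncorrelated with the spins. Let kicks $k_i$ occur at times $t_i$ and spin flips at times $t'_l$, with $s_l=\pm1$ the state of the flipped spin just after flip $l$.

Appendix B shows that, given this history, a balanced sequence leaves the spins in a product state. The flipped spins are in $\hat\sigma_z$ eigenstates. Every other spin has Bloch vector $C(\cos\theta,\sin\theta,0)$, where $C=pe^{-T/T_2}$ and

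$$\boxed{\;\theta=2\chi A\,\kappa,\qquad \kappa=\sum_ik_i\frac{u(t_i)}{A}+k_s\sum_ls_l\frac{h(t'_l)}{A}.\;} \tag{7}$$

This result is exact. A spin flip acts on the remaining spins like a kick of size $k_s|h|/A$, and does nothing to them when $h=0$.

We measure $Y=\sum_n\sigma_y^{(n)}$ once per run and form $K=Y/(2\chi ACN)$. If $\nu$ is the fraction of spins that never flipped, then

$$K=\nu\,\frac{\sin\theta}{2\chi A}+\zeta,\qquad \langle e^{s\zeta}\rangle\le e^{s^2\sigma_0^2/2},\qquad \sigma_0=\frac1{2\chi AC\sqrt N}. \tag{8}$$

The inequality holds for each history. It is Hoeffding's lemma [15], by which a centered outcome of a $\pm1$ variable has moment generating function at most $e^{s^2/2}$. Thus $K$ measures small kicks with resolution $\sigma_0$.

### 3.3 Pulse sequences

Our building block is a *splitter*, with $f=+1$ for a time $a/\Omega$ and then $f=-1$ for a time $b/\Omega$. With $L=a+b$, its final values are

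$$u=2\cos b-1-\cos L,\qquad \dot u/\Omega=\sin L-2\sin b,$$

$$h=L-2\sin a-2\sin b+\sin L. \tag{9}$$

For short splitters, $h\simeq L(a^2-4ab+b^2)/6$. This has a simple zero at $b\simeq(2+\sqrt3)a$, where $\dot u\simeq-(1+\sqrt3)a\Omega$. Such a splitter launches the paths apart and returns $h$ to zero. During it, $|h|\lesssim\frac23(1+\sqrt2)a^3$.

We specify only the first half of each sequence, since Eq. (6) fixes the second.

**I. Three pulses in a static trap.** The first half is one splitter that ends with $u=h=0$. Along the curve $2\cos b=1+\cos L$, Eq. (9) runs continuously from $\pi-4$ at $L=\pi$ to $2\pi$ at $L=2\pi$, so a solution exists. One is $a\approx2.477$, $b\approx1.431$, with $\Omega T\approx7.81$ and $A\approx1.85$. The sequence needs only three $\pi$ pulses. For set (a) of Ref. [4] it gives $\sigma_0r_C\approx0.016$.

**II. Pulse train in a static trap.** A short splitter is followed by $\pi$ pulses at spacing $\delta/\Omega$, until $u$ returns to zero about half a period later. Appendix C shows that a small adjustment of $b$ makes the sequence exactly balanced. Between the splitters, a flip then mimics a kick of at most about $k_s\delta/2$.

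**III. Switched gradient.** A short splitter with $h=0$ is made by reversing the gradient, which is then turned off. The particle oscillates in the auxiliary trap with $u=-A\sin(\omega t+\mathrm{const})$ until $u=0$. Since $\dot h=\Omega fu$, we have $h=0$ throughout this stage. Any number of spin flips between the splitters therefore leaves the other spins exactly unaffected. No radio-frequency pulse is applied while the paths are separated, which avoids the bandwidth problem left open in Ref. [4].

Sequences I and II use only the resources assumed in Ref. [4]. Sequence III also requires a spin-independent trap.

### 3.4 Test of the CSL model

Suppose a run contains at least one kick from a source whose distribution is even and unimodal, with maximum density $w$. Let $k'=1.02(k+\Delta)$ for any $\Delta>0$. Appendix D shows that $|K|\le k$ then has probability at most

$$\varepsilon(w,k,\Delta)=2e^{-\Delta^2/2\sigma_0^2}+e^{-N/10^4}+\frac{4\chi Ak'}{\pi}+\int_0^T\!\frac{dt}{T}\min\Big\{1,\frac{2k'wA}{|u(t)|}\Big\}, \tag{10}$$

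whatever other kicks and flips occur. We assume here and below that $2\chi A(k+\Delta)\le0.2$ and $T/T_1\le10^{-3}$.

Call a run *quiet* if $|K|\le k_-$, and let $Q(\xi)$ be the probability of a quiet run. Conditioning on whether a collapse occurs gives

$$e^{-\xi T}Q(0)\le Q(\xi)\le e^{-\xi T}Q(0)+(1-e^{-\xi T})\,\varepsilon\big(r_C/\sqrt\pi,k_-,\Delta\big). \tag{11}$$

Take $k_-=\Delta=c\sigma_0$, and let $N\to\infty$ and $\sigma_0r_C\to0$ with $C$ and the shape of $u$ fixed. Then $\varepsilon\to2e^{-c^2/2}$. Without other kicks or flips, $Q(0)\ge1-2e^{-c^2/2}$. As $c$ is arbitrary, $Q(\xi)$ can be brought arbitrarily close to $e^{-\xi T}$. Already sequence I thus attains the decay law sought in Ref. [4], which by Eq. (2) is optimal.

To reject backgrounds, we record a *count* only when

$$k_-<|K|<k_+.$$

Photons and flips fall below this window, and most gas collisions fall above it. With $n_g$ the mean number of collisions per run, the probability of a count is at least

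$$P_{\rm sig}=\eta\,\xi T\,e^{-\xi T-n_g}, \tag{12}$$

where the efficiency $\eta$ is bounded in Appendix D. For $\xi=0$, it is at most

$$P_{\rm bg}=\varepsilon_0+(1-e^{-n_g})\,\varepsilon_g. \tag{13}$$

The leakage probabilities $\varepsilon_0$ and $\varepsilon_g$ are given in Section 4.

### 3.5 Bounds on the collapse rate

Table 1 evaluates sequence II for the particle and gradient of set (b) of Ref. [4], with a pulse spacing of 1 µs. It evaluates sequence III for those of set (c). The particle is at 25 K and its surroundings at 4 K. Noise figures are rounded up and efficiencies down.

**Table 1.** Parameters at $r_C=100$ nm. Kick sizes are in $\mathrm{m^{-1}}$.

| | II | III |
|---|---|---|
| $r$; $N$ | 44 nm; $1.5\times10^7$ | 105 nm; $2.1\times10^8$ |
| $B'$ (T/m); $\chi$ (m) | $10^3$; $5.4\times10^{-9}$ | $10^5$; $4.0\times10^{-12}$ |
| $\Omega$; $\omega$ ($\mathrm{s^{-1}}$) | 80; not needed | 8000; 80 |
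| $a$; $b$ | 0.02; 0.0746 | 0.11; 0.407 |
| $A$; $T$ | 0.0546; 80.4 ms | 29.7; 78.6 ms |
| $\xi T/\lambda$ (s) | $4.3\times10^{15}$ | $5.1\times10^{17}$ |
| Projection noise $\sigma_0$ | $6\times10^5$ | $4\times10^5$ |
| Photon noise $\sigma_\gamma$ | $7\times10^4$ | $2.4\times10^5$ |
| Flips in splitters: mean number; largest kick | 0.011; $8\times10^5$ | 0.009; $2.5\times10^5$ |
| Other flips: mean number; largest kick | 0.36; $1.4\times10^5$ | 5.0; 0 |
| $k_-$; $k_+$ | $4\times10^6$; $1.8\times10^7$ | $3\times10^6$; $1.7\times10^7$ |
| $\varepsilon_0$; $\varepsilon_g$ | $6\times10^{-7}$; 0.055 | $10^{-8}$; 0.020 |
| $\eta$ | 0.15 | 0.24 |

We consider $10^6$ runs, or about 22 h of interrogation, not including preparation and readout. No background is subtracted. Table 2 gives the rate $\lambda_*$ above which CSL is excluded at 95% confidence. If there is no collapse, this exclusion is obtained with probability at least 0.8 (Appendix E).

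**Table 2.** Projected bounds. The higher pressure is that used for set (b) in Ref. [4]. Pressures below the lower one have been reported [16].

| Sequence | Pressure (Pa) | $n_g$ | $P_{\rm bg}$ | Counts allowed | $\lambda_*$ ($\mathrm{s^{-1}}$) |
|---|---|---|---|---|---|
| II | $5\times10^{-11}$ | 0.091 | $4.8\times10^{-3}$ | 5000 | $1\times10^{-17}$ |
| II | $10^{-15}$ | $1.8\times10^{-6}$ | $7\times10^{-7}$ | 1 | $8\times10^{-21}$ |
| III | $5\times10^{-11}$ | 0.51 | $8\times10^{-3}$ | 8300 | $1.3\times10^{-19}$ |
| III | $10^{-15}$ | $1.0\times10^{-5}$ | $2.2\times10^{-7}$ | 0 | $2.5\times10^{-23}$ |

Every row lies below the XENONnT limit. For comparison, a protocol that cannot tell a flip from a collapse, and does not subtract the flips, stops at $\xi\approx N/T_1$ even in perfect vacuum. This means $8\times10^{-17}\,\mathrm{s^{-1}}$ for the smaller particle and $1\times10^{-17}\,\mathrm{s^{-1}}$ for the larger. The counting limit for the last row is $5.4\times10^{-24}\,\mathrm{s^{-1}}$.

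## 4 Possible noise sources

### 4.1 Spin flips and black-body radiation

Dephasing and incomplete polarization enter only through $C$. Flips and photons contribute terms $\kappa_f$ and $\kappa_\gamma$ to Eq. (7).

For a particle at temperature $T_b$, let $k_T=k_BT_b/\hbar c$. Emission has the localization coefficient [4]

$$\Lambda=\frac{16\pi^5}{189}\,c\,r^3k_T^6\,\mathrm{Im}\frac{\epsilon-1}{\epsilon+2},\qquad \epsilon=1.1+0.15i.$$

The variance of $\kappa_\gamma$ is $\sigma_\gamma^2=2\Lambda\int(u/A)^2dt\approx\Lambda T$. Absorption from 4 K surroundings adds a fraction $2\times10^{-5}$ to $\Lambda$. As in Ref. [4], we neglect photon scattering.

Appendix E shows that $|\zeta|+|\kappa_\gamma|+|\kappa_f|\ge k_-$ has probability at most

$$\varepsilon_0=4\exp\Big[-sk_-+\frac{s^2\sigma_0^2}{2}+\frac{s^2\sigma_\gamma^2}{2(1-s^2k_T^2)^3}+\frac N{T_1}\int_0^T\!\big(e^{sk_s|h|/A}-1\big)dt\Big] \tag{14}$$

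for any $0<s<1/k_T$. Without collapses or collisions, Eq. (8) gives $|K|\le|\zeta|+|\kappa_\gamma|+|\kappa_f|$, so $\varepsilon_0$ bounds the false counts.

Sequence III thus tolerates five flips per run, with fewer than one false count from these sources in $10^8$ runs. Both sequences tolerate a particle at 25 K, compared with 4–9 K in Ref. [4].

### 4.2 Collisions with gas molecules

We take hydrogen molecules of mass $m_g$ and mean speed $\bar v$, at $T_g=4$ K and pressure $P$, and assume specular reflection. Kinetic theory gives $n_g=8Pr^2T/(m_g\bar v)$.

Each kick is isotropic with magnitude $|\mathbf k|=2m_gv_n/\hbar$, where the normal speed $v_n$ is Rayleigh distributed. Its $x$ component is a mixture of centered uniform distributions. It is therefore even and unimodal, with maximum density

$$w_g=\Big\langle\frac1{2|\mathbf k|}\Big\rangle=\frac{\hbar\sqrt{\pi/2}}{4\sqrt{m_gk_BT_g}}\approx7.7\times10^{-11}\ \mathrm m.$$

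A run with one or more collisions yields a count with probability at most $\varepsilon_g=\varepsilon(w_g,k_+,k_-)$. Together with Eq. (14), this proves Eq. (13).

### 4.3 Technical requirements

The bounds above hold within the model of Section 2. The following are estimates of what an apparatus would need in order to realize it.

- **Force noise.** A stray force with two-sided spectral density $S_F$ adds a variance of about $S_FT/2\hbar^2$ to $\kappa$. Hence $\sqrt{S_F}$ must be well below $2\times10^{-28}\,\mathrm{N/\sqrt{Hz}}$. This includes vibrations, irreproducible gradient pulses and noise from the auxiliary trap.
- **Trap stability.** A residual twist $e^{i\mu\hat Z^2}$ is comparable to projection noise at $\mu\approx1/(4CN)$. A frequency error $\delta\omega$ gives $\mu\approx\pi m\chi^2A^2\delta\omega/\hbar$. The relative stability must therefore be better than about $3\times10^{-7}$ for II and $10^{-8}$ for III.
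- **Readout and phase.** The readout must resolve $Y$ to better than $\sqrt N$, and the spin phase must be stable to better than $1/\sqrt N$. The position readout of Ref. [4] is estimated to resolve a few spins.
- **Pulses.** Sequence II uses about $8\times10^4$ pulses, so it relies on ideal pulses far more heavily than Ref. [4] does. We have not analyzed finite pulse durations, and we regard III as the more realistic route.

These requirements are severe, and we do not claim that present experiments meet them.

## 5 Conclusion

A balanced sequence turns a hyperpolarized nanoparticle into a detector of single momentum kicks, with a resolution near 0.1 eV/$c$. Its output is known exactly for any number of spins, and it needs no tuning to the particle mass. Because the response to a spin flip is the same function that generates twisting, both can be removed by one design. The resulting test is no longer limited by spin relaxation, and it approaches the counting limit of the CSL master equation. The main open problem is to control technical noise at the level given in Section 4.3.

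## A Bound on the mean magnetization

As in Ref. [4], assume that the noiseless protocol is tuned to act as the identity on the spins. During an outer segment,

$$\hat x(\pm\tau)=\hat x\cos\Omega\tau\pm\frac{\hat p}{m\Omega}\sin\Omega\tau-\chi\hat Z(1-\cos\Omega\tau).$$

Consider a history with no kick in the inner loop. Commute the kicks of the first segment to the start of the run, and those of the last segment to its end. Each becomes an oscillator unitary times $e^{-ik\chi(1-\cos\Omega\tau)\hat Z}$.

The spins are therefore rotated by $\theta=2\chi\sum_ik_i(1-\cos\Omega\tau_i)$, and the magnetization is multiplied by $\cos\theta$. Since $\langle k^2\rangle=1/2r_C^2$,

$$\langle1-\cos\theta\rangle\le\langle\theta^2\rangle/2\le4\xi T\chi^2/r_C^2.$$

The remaining histories have probability at most $\xi T_{\rm in}$, and each lowers the normalized magnetization by at most 2. This proves Eq. (3).

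Reference [4] lists $\Omega T_{\rm in}=0.0088$ and $0.121$, with outer segments $\Omega t_1=3.1$ and $3$. Its closure condition $\Omega T_{\rm in}=\pi-\Omega t_1$ gives the larger values $0.042$ and $0.142$, which we used in Section 3.1.

## B Exact solution

**Symmetry.** For a balanced sequence, $u(t)+u(T-t)$ solves the homogeneous version of Eq. (5). Its value and slope vanish at $T/2$, so $u$ is odd about $T/2$. Hence $u(T)=\dot u(T)=0$ and $h(T)=2h(T/2)=0$. Moreover,

$$\int f\,dt=\int u\,dt=\int f^2u\,dt=\int fu\,dt=0,$$

so the offsets $d_n$ drop out and $\int Fu\,dt=0$.

**Spin noise.** Symmetric relaxation is equivalent to jumps $\hat\sigma_x$ and $\hat\sigma_y$, each at rate $1/2T_1$. These differ by a factor $\hat\sigma_z$, which commutes with $\hat H$ and, up to a sign, with all jumps. Averaging over the type of jump at fixed flip times thus completely dephases each flipped spin. It may be treated as a classical variable $s_j(t)=\pm1$. Pure dephasing commutes with the evolution and multiplies the transverse components of the other spins by $e^{-T/T_2}$.

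**Motion.** Let $z$ be an eigenvalue of $\hat Z$ restricted to the unflipped spins. The particle feels the force $\mathcal F+\Phi$, where

$$\Phi=-\frac{\hbar\gamma B'}2fz,\qquad \mathcal F=F+\sum_i\hbar k_i\delta(t-t_i)-\frac{\hbar\gamma B'}2f\sum_js_j.$$

Let $\psi_0$ solve the Schrödinger equation with force $\mathcal F$ alone. Put $X=-\chi zu$, so that $m\ddot X+m\omega_f^2X=\Phi$. Direct substitution verifies the standard driven-oscillator solution [17]

$$\psi_z(x,t)=e^{i[m\dot X(x-X)+S]/\hbar}\,\psi_0(x-X,t),$$

$$\dot S=\tfrac m2\dot X^2-\tfrac m2\omega_f^2X^2+(\mathcal F+\Phi)X.$$

At time $T$ we have $X=\dot X=0$, so the motion factors out for every initial state. Integration by parts gives

$$\frac{S(T)}\hbar=\frac1\hbar\int_0^T\Big(\frac\Phi2+\mathcal F\Big)X\,dt=\frac{k_s\chi}{4}h(T)\,z^2-\frac z2\cdot\frac{2\chi}{\hbar}\int_0^T\mathcal Fu\,dt.$$

The quadratic term vanishes. The linear term is a rotation by $\theta=(2\chi/\hbar)\int\mathcal Fu\,dt$. Kicks contribute $2\chi k_iu(t_i)$. A flipped spin contributes

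$$-\chi k_s\int s_j\dot h\,dt=\chi k_s\int h\,ds_j=2\chi k_s\sum_ls_lh(t'_l),$$

where the sum runs over its flips. This proves Eq. (7).

## C The pulse train

Measure time $\tau$ in units of $1/\Omega$ from the end of the splitter, where $h=h_L$. Let $f=\operatorname{sgn}\cos(\pi\tau/\delta)$. Its first two integrals from zero obey $|G_1|\le\delta/2$ and $0\le G_2\le\delta^2/4$.

Write $u=u_0+u_1$, where $u_0$ is the free oscillation, with amplitude $A_0\le1$. Two integrations by parts give

$$u_1=G_2-\int_0^\tau\sin(\tau-\tau')\,G_2(\tau')\,d\tau'.$$

For $\tau\le4$ this implies $|u_1|\le\delta^2$ and $|u_1'|\le\delta/2+\delta^2$. Likewise,

$$h-h_L-G_1u_0=-G_2u_0'-\int_0^\tau G_2u_0\,d\tau'+\int_0^\tau fu_1\,d\tau',$$

and the right-hand side is at most $6\delta^2$ in magnitude.

For $\delta\ll A_0$, the zero of $u$ near $\tau=\pi$ is simple and depends continuously on $b$. We take it as $T/2$. There $|u_0|\le\delta^2$, so $|h(T/2)-h_L|\le7\delta^2$.

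Near the zero of Eq. (9), $\partial_bh_L\simeq(1+\sqrt3)a^2$. For $\delta^2\ll a^3$, a small change of $b$ therefore sweeps $h_L$ beyond $\pm7\delta^2$. By continuity, some $b$ gives $h(T/2)=0$. For that value, $|h_L|\le7\delta^2$, and throughout the train

$$|h|\le A_0\delta/2+13\delta^2.$$

In Table 1, $\delta=8\times10^{-5}$. The ripple $|u_1|/A<2\times10^{-7}$ is covered by our rounding.

## D Detection probabilities

**Proof of Eq. (10).** Choose one kick from the source at random. Its time $t$ is uniform, and its size is independent of the rest of the history. Given $t$ and the rest, $\theta$ has a unimodal density with maximum $W=w/(2\chi|u(t)|)$.

The sum of this density over any lattice of spacing $\pi$ is at most $W+1/\pi$. Indeed, every term but the largest is bounded by the average of the density over a distinct adjacent lattice interval.

By Hoeffding's inequality, $|\zeta|>\Delta$ has probability at most $2e^{-\Delta^2/2\sigma_0^2}$, and $\nu<0.99$ at most $e^{-N/10^4}$. Outside these events, $|K|\le k$ implies $|\sin\theta|\le2\chi A(k+\Delta)/0.99$. Then $\theta$ lies within $2\chi Ak'$ of a multiple of $\pi$. This has probability at most $4\chi Ak'(W+1/\pi)$, and also at most one. Averaging over $t$ gives Eq. (10).

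**Proof of Eq. (12).** With probability $\xi Te^{-\xi T-n_g}$ there is exactly one collapse and no collision. Let $\kappa_C$ be its contribution to $\kappa$, and put $k_1=1.02(k_-+2\sigma_0)$ and $k_2=k_+-k_-$. For $2\chi Ak_+\le0.2$, Eq. (8) shows that a count occurs if:

1. $|\kappa|>k_1$;
2. $|\kappa_C|\le k_2$;
3. $\zeta\operatorname{sgn}\kappa\ge-2\sigma_0$;
4. $\nu\ge0.99$ and $|\zeta|+|\kappa_\gamma|+|\kappa_f|<k_-$.

At fixed collapse time, $\kappa_C$ is a centered Gaussian. An independent shift can only increase the probability that it leaves a centered interval, so condition 1 is at least as likely as $|\kappa_C|>k_1$. Condition 3 has probability at least $1-e^{-2}$ for each history. Hence

$$\eta\ge(1-e^{-2})\int_0^T\!\frac{dt}T\Big[\operatorname{erfc}\frac{k_1r_CA}{|u|}-\operatorname{erfc}\frac{k_2r_CA}{|u|}\Big]-\varepsilon_0-e^{-N/10^4}.$$

## E Backgrounds and table entries

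**Proof of Eq. (14).** Apply Markov's inequality to $\exp[s(|\zeta|+|\kappa_\gamma|+|\kappa_f|)]$. Using $e^{|y|}\le e^y+e^{-y}$ for $\zeta$ and $\kappa_\gamma$ gives the factor 4, and Eq. (8) gives the $\sigma_0$ term. Flips form a Poisson process of rate $N/T_1$, and $|\kappa_f|\le k_s\sum_l|h(t'_l)|/A$. This gives the last term.

Emitted photons are isotropic, with wave-number density proportional to $k^3/(e^{k/k_T}-1)$. In $\ln\langle e^{s\kappa_\gamma}\rangle$, the coefficient of $s^{2j}$ is therefore proportional to

$$(2j+3)(2j+2)\,\zeta_R(2j+4)\,k_T^{2j}\int(u/A)^{2j}dt,$$

with $\zeta_R$ the Riemann function. Its ratio to the $j=1$ coefficient is at most $\frac12j(j+1)k_T^{2j-2}$. Summing gives the factor $(1-s^2k_T^2)^{-3}$.

**Table 1.** Paired values refer to II and III.

- *Flips and photons.* At 25 K, $k_T=1.09\times10^4\,\mathrm{m^{-1}}$, and $\Lambda=5.2\times10^{10}$ and $7.1\times10^{11}\,\mathrm{m^{-2}s^{-1}}$. With $s=6.5\times10^{-6}$ m and $1.3\times10^{-5}$ m, the exponent in Eq. (14) is below $-15.75$ and $-20.0$.
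- *Gas.* Between the splitters, $|u|=A|\sin\varphi|$, and $\varphi$ covers slightly less than one period. With $q=2k'w\le1$, this stage contributes at most $\frac2\pi\big[\arcsin q+q\ln\frac{1+\sqrt{1-q^2}}{q}\big]$ to Eq. (10). For gas, this is 0.0163 and 0.0150. The splitters add at most their share of the time, 0.0295 and 0.0017. The term $4\chi Ak'/\pi$ adds 0.0085 and 0.0031.
- *Efficiency.* We drop the splitters and use Riemann sums in $\varphi$ with $15^\circ$ steps. The lower sums for the first term are 0.208 and 0.307. The upper sum for the second is below 0.020. The weights, one trap period divided by $T$, are 0.976 and 0.998.

**Table 2.** The number of counts is binomial. For the low-pressure rows, its mean is at most 0.70 and 0.22 without collapse, and at least 5.1 and 3.05 at $\lambda_*$. The allowed number is then respected with probability above 0.8 in the first case, and below 0.05 in the second.

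For the other rows, the means are at most 4800 and 8000 without collapse, and at least 5600 and 8900 at $\lambda_*$. Cantelli's inequality gives the same conclusion.

Equation (12) stays above its value at $\lambda_*$ up to $\xi T=4$. For larger rates we use the quiet runs. Equation (10) with $\Delta=3\sigma_0$ gives $\varepsilon\le0.91$ for collapses in both sequences. Thus $Q(\xi)\le0.92e^{-n_g}+P_{\rm bg}$ for $\xi T\ge4$, while $Q(0)\ge e^{-n_g}(1-\varepsilon_0)$. The gap exceeds 0.03. Requiring the quiet fraction to lie above its midpoint excludes these rates, with error probability below $e^{-400}$ by Hoeffding's inequality.
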